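\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BX}{\mathbb{X}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of the variational formula for Poisson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the expectation of a function of a Poisson process on an
arbitrary measurable space. Last [\textit{Bernoulli} \textbf{20} (2014)
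486--513] expanded this expectation in a series under signed and possibly
infinite perturbations of the intensity measure. We give a short proof of
his theorem in its full generality. The only property of Poisson processes
that we use is the form of the Laplace functional. The main step is an
inequality of Bessel type, which we obtain by completing a square.
\end{abstract}

\section{Introduction}\label{secintro}

The purpose of this note is to simplify the proof of the main result in
\cite{Last14}. Let $\Phi$ be a \textit{Poisson process} on a measurable
space $(\BX,\mathcal X)$. When its \textit{intensity measure} is the
$\sigma$-finite measure $\lambda$, we write $\Pi_\lambda$ for its law and
$\BE_\lambda$ for expectation. The result in question compares two
intensity measures $\lambda$ and $\nu$ by means of the
\textit{variational formula}
\begin{equation}\label{main}
\BE_\nu f(\Phi)=\BE_\lambda f(\Phi)+\sum_{n=1}^\infty\frac1{n!}
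\int\bigl(\BE_\lambda D^n_{x_1,\ldots,x_n}f(\Phi)\bigr)\,
(\nu-\lambda)^n(\dd(x_1,\ldots,x_n)).
\end{equation}
The \textit{difference operators} appearing here act on functions of a
counting measure $\varphi$ by
\begin{equation}\label{D}
D^n_{x_1,\ldots,x_n}f(\varphi):=\sum_{J\subset\{1,\ldots,n\}}(-1)^{n-|J|}
f\Bigl(\varphi+\sum_{j\in J}\delta_{x_j}\Bigr),
\end{equation}
with $\delta_x$ the unit mass at $x$ and $|J|$ the cardinality of $J$.

For finite measures, \eqref{main} goes back to Molchanov and Zuyev
\cite{MolZu00}. Last \cite{Last14}, Theorem~4.1, proved it, together with
absolute convergence, whenever $\lambda$ and $\nu$ have densities
$h_\lambda$ and $h_\nu$ with respect to a $\sigma$-finite measure $\rho$
such that $h_\lambda-1,\,h_\nu-1\in L^2(\rho)$ and $f\in L^2(\Pi_\rho)$.
For bounded $f$ he combines the Fock space isometry of \cite{LaPe11} with
the likelihood ratios of \cite{Brown71} and rearranges a double series. To
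reach unbounded $f$ he constructs a limit in an auxiliary Banach space and
identifies it with the help of the multivariate Mecke equation and a second
moment bound for factorial integrals of the likelihood ratio. The later
account in \cite{LaZu19}, Section~2, which draws on \cite{LaPe18},
Chapter~19, treats finite perturbations and refers to \cite{Last14} for
infinite ones. We know of no other proof of the general theorem.

Our proof uses none of these tools. For exponential functions $f$, formula
\eqref{main} reduces to $e^{s+t}=e^se^t$. So it is enough to show that both
sides are continuous on $L^2(\Pi_\rho)$. This continuity, the absolute
convergence of the series and the existence of the expectations all come
from the single inequality
\begin{equation}\label{bessel}
\sum_{n=0}^\infty\frac1{2^n n!}\int\bigl(\BE_\lambda D^nf(\Phi)\bigr)^2\,\dd\rho^n
\le\exp\Bigl[2\int(h_\lambda-1)^2\,\dd\rho\Bigr]\,\BE_\rho f(\Phi)^2 .
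\end{equation}
For linear combinations of exponential functions, the difference of the two
sides of \eqref{bessel} is an explicit sum of squares. Fatou's lemma then
carries the inequality over to all square integrable functions.

Two ideas are taken from earlier work. Computing with exponential functions
and then using their density is how Last and Penrose prove the Fock space
isometry, see \cite{LaPe11}, Lemmas~2.1 and~2.2. Completing the square in
an exponential kernel is how Le \cite{Le17} bounds affine composition
operators on Fock space, extending \cite{CMS03}; see Remark~\ref{rweight}.
Our contribution is to base the variational formula on \eqref{bessel} and
to derive this inequality directly from the Laplace functional. No result
of the papers just mentioned is used in the proof.

Section~\ref{secpre} fixes the notation and records the two textbook facts
that we need. Section~\ref{secexp} contains the calculation for exponential
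functions. In Section~\ref{secgen} we state and prove the theorem, and add
a consequence for bounded functions.

\section{Preliminaries}\label{secpre}

We regard $\Phi$ as a random element of the set $\bN$ of $\sigma$-finite
measures on $\BX$ with values in $\N_0\cup\{\infty\}$. The $\sigma$-field
$\mathcal N$ on $\bN$ is generated by the evaluations
$\varphi\mapsto\varphi(B)$, $B\in\mathcal X$. Addition of a point,
$(\varphi,x)\mapsto\varphi+\delta_x$, is then measurable. The operator in
\eqref{D} is the composition of $D^1_{x_1},\ldots,D^1_{x_n}$, and $D^0f=f$.

Throughout, $\lambda$, $\nu$ and $\rho$ are $\sigma$-finite measures on
$\BX$ such that $\lambda$ and $\nu$ have densities $h_\lambda$ and $h_\nu$
with respect to $\rho$. We write $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ for the inner product and the norm of $L^2(\rho)$. For a
function $u$ on $\BX$ let
$u^{\otimes n}(x_1,\ldots,x_n):=u(x_1)\cdots u(x_n)$. As in \cite{Last14},
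the integrals in \eqref{main} are understood as
\[
\int g\,\dd(\nu-\lambda)^n:=\int g\,(h_\nu-h_\lambda)^{\otimes n}\,\dd\rho^n .
\]
For $n=0$ we take $\rho^0$ to be the unit mass on a one-point space and put
$u^{\otimes0}:=1$. Given a measurable $f\colon\bN\to\R$, we abbreviate
\[
T_nf(x_1,\ldots,x_n):=\BE_\lambda D^n_{x_1,\ldots,x_n}f(\Phi),\qquad n\ge0,
\]
wherever the expectation exists.

Let $\bW$ be the set of measurable functions $w\colon\BX\to(-1,0]$ with
$\rho(\{w\ne0\})<\infty$. Each $w\in\bW$ defines an
\textit{exponential function}
\[
e_w(\varphi):=\exp\Bigl[\int\ln(1+w)\,\dd\varphi\Bigr]\in[0,1],
\qquad\varphi\in\bN .
\]
For $v,w\in\bW$ we have $v+w+vw\in\bW$ and
$e_w(\varphi+\delta_x)=(1+w(x))e_w(\varphi)$, and
\begin{equation}\label{rules}
e_ve_w=e_{v+w+vw},\qquad
D^n_{x_1,\ldots,x_n}e_w=w^{\otimes n}(x_1,\ldots,x_n)\,e_w .
\end{equation}
The first fact we need is the formula for the \textit{Laplace functional}
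(\cite{Kallenberg}, Lemma~12.2(i)). It gives, for every $\sigma$-finite
measure $\mu$,
\begin{equation}\label{laplace}
\BE_\mu e_w(\Phi)=\exp\Bigl[\int w\,\dd\mu\Bigr],\qquad w\in\bW .
\end{equation}

A set of functions is \textit{closed under bounded convergence} if it
contains the limit of each of its uniformly bounded, pointwise convergent
sequences. The second fact is the \textit{functional monotone class
theorem} (\cite{DeMeyer78}, Theorem~I.21). If a vector space of bounded
functions contains the constants, is closed under bounded convergence and
includes a family that is closed under products, then it contains all
bounded functions measurable for the $\sigma$-field generated by that
family. We use it in the following standard form, where $\bG$ denotes the
linear span of $\{e_w:w\in\bW\}$.

\begin{lemma}\label{lmon}
Let $\bH\supset\bG$ be a set of bounded measurable functions on $\bN$ that
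is closed under bounded convergence. Then $\bH$ contains every bounded
measurable function. In particular, $\bG$ is dense in $L^2(\Pi_\rho)$.
\end{lemma}

\begin{proof}
Taking the intersection of all such sets, we may assume that $\bH$ is the
smallest one. For $g\in\bH$, the set
$\bH_g:=\{f\in\bH:sf+tg\in\bH\text{ for all }s,t\in\R\}$ is closed under
bounded convergence, so it equals $\bH$ once it includes $\bG$. It does so
for $g\in\bG$, and then, by the symmetry of the definition in $f$ and $g$,
for all $g\in\bH$. Thus $\bH$ is a vector space.

The family $\bG$ contains $e_0=1$ and is closed under products. It contains
$\varphi\mapsto2^{-\varphi(B)}$ whenever $\rho(B)<\infty$, and so generates
$\mathcal N$, as $\rho$ is $\sigma$-finite. The monotone class theorem
gives the first claim. For the second, take for $\bH$ the bounded
measurable functions in the $L^2(\Pi_\rho)$-closure of $\bG$.
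\end{proof}

\section{Exponential functions}\label{secexp}

In this section we check \eqref{main} and \eqref{bessel} on $\bG$. Note
that $\bW\subset L^1(\rho)\cap L^2(\rho)$. If $h_\lambda-1\in L^2(\rho)$,
then every $w\in\bW$ is also $\lambda$-integrable, and \eqref{rules} and
\eqref{laplace} give
\begin{equation}\label{Tn}
T_ne_w=\exp\Bigl[\int w\,\dd\lambda\Bigr]\,w^{\otimes n},\qquad n\ge0 .
\end{equation}

\begin{lemma}\label{lformula}
If $h_\lambda-1,\,h_\nu-1\in L^2(\rho)$, then \eqref{main} holds for all
$f\in\bG$.
\end{lemma}

\begin{proof}
By linearity we may take $f=e_w$. By \eqref{Tn}, the right-hand side of
\eqref{main} is
\[
\exp\Bigl[\int w\,\dd\lambda\Bigr]\sum_{n=0}^\infty
\frac{\langle w,h_\nu-h_\lambda\rangle^n}{n!}
=\exp\Bigl[\int w\,\dd\nu\Bigr]=\BE_\nu e_w(\Phi).\qedhere
\]
\end{proof}

\begin{lemma}\label{lsquare}
If $a:=h_\lambda-1\in L^2(\rho)$, then \eqref{bessel} holds for all
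$f\in\bG$.
\end{lemma}

\begin{proof}
Write $f=\sum_{i=1}^mc_ie_{w_i}$ and put
$b_i:=c_i\exp[\int w_i\,\dd\lambda]$, so that
$T_nf=\sum_ib_iw_i^{\otimes n}$ by \eqref{Tn}. Since
$\int w_i\,\dd\rho=\int w_i\,\dd\lambda-\langle a,w_i\rangle$, equations
\eqref{rules} and \eqref{laplace} yield
\[
\BE_\rho f(\Phi)^2=\sum_{i,j}b_ib_j
\exp\bigl[\langle w_i,w_j\rangle-\langle a,w_i\rangle-\langle a,w_j\rangle\bigr].
\]
We complete the square. With $v_i:=w_i-2a$ we have
\[
\langle w_i,w_j\rangle-\langle a,w_i\rangle-\langle a,w_j\rangle+2\|a\|^2
=\tfrac12\langle w_i,w_j\rangle+\tfrac12\langle v_i,v_j\rangle .
\]
Expanding the two exponentials, we obtain
\begin{align*}
e^{2\|a\|^2}\,\BE_\rho f(\Phi)^2
&=\sum_{n,k=0}^\infty\frac1{2^{n+k}\,n!\,k!}
\sum_{i,j}b_ib_j\langle w_i,w_j\rangle^n\langle v_i,v_j\rangle^k\\
&=\sum_{n,k=0}^\infty\frac1{2^{n+k}\,n!\,k!}
\iint\Bigl(\sum_ib_i\,w_i^{\otimes n}(x)\,v_i^{\otimes k}(y)\Bigr)^2
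\rho^n(\dd x)\,\rho^k(\dd y).
\end{align*}
All terms of the last series are non-negative, and those with $k=0$ add up
to the left-hand side of \eqref{bessel}.
\end{proof}

\section{General perturbations}\label{secgen}

We now turn to arbitrary square integrable functions. The following is
Theorem~4.1 of \cite{Last14}, with an explicit bound on the series.

\begin{theorem}\label{tmain}
Suppose that
\begin{equation}\label{hyp}
\int(1-h_\lambda)^2\,\dd\rho+\int(1-h_\nu)^2\,\dd\rho<\infty,
\end{equation}
and that $f\colon\bN\to\R$ is measurable with $\BE_\rho f(\Phi)^2<\infty$.
Then the expectations in \eqref{main} exist (the one of order $n$ for
$\rho^n$-almost all $(x_1,\ldots,x_n)$),
\begin{equation}\label{abs}
\sum_{n=0}^\infty\frac1{n!}\int\bigl|\BE_\lambda D^nf(\Phi)\bigr|\,
|h_\nu-h_\lambda|^{\otimes n}\,\dd\rho^n
\le e^{\|h_\lambda-1\|^2+\|h_\nu-h_\lambda\|^2}
\bigl(\BE_\rho f(\Phi)^2\bigr)^{1/2}<\infty,
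\end{equation}
and the variational formula \eqref{main} is valid.
\end{theorem}

\begin{proof}
By Lemma~\ref{lext} below, $T_nf$ is defined $\rho^n$-a.e.\ and
\eqref{bessel} holds. By the Cauchy--Schwarz inequality, the series in
\eqref{abs} is at most
\[
\Bigl(\sum_{n=0}^\infty\frac1{2^nn!}\int(T_nf)^2\,\dd\rho^n\Bigr)^{1/2}
\Bigl(\sum_{n=0}^\infty\frac{2^n}{n!}\|h_\nu-h_\lambda\|^{2n}\Bigr)^{1/2},
\]
so \eqref{abs} follows from \eqref{bessel}. Next we apply the same lemma
with $\nu$ in the role of $\lambda$ and keep only the term $n=0$. This
shows that $\BE_\nu|f(\Phi)|<\infty$ and
\[
|\BE_\nu f(\Phi)|\le e^{\|h_\nu-1\|^2}\bigl(\BE_\rho f(\Phi)^2\bigr)^{1/2}.
\]
Hence both sides of \eqref{main} are bounded linear functionals of
$f\in L^2(\Pi_\rho)$. They agree on $\bG$ by Lemma~\ref{lformula}, and
$\bG$ is dense by Lemma~\ref{lmon}.
\end{proof}

It remains to extend Lemma~\ref{lsquare} beyond $\bG$.

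\begin{lemma}\label{lext}
Suppose that $h_\lambda-1\in L^2(\rho)$ and that $f\colon\bN\to\R$ is
measurable with $\BE_\rho f(\Phi)^2<\infty$. Then, for every $n\ge0$,
\[
m_n(x_1,\ldots,x_n):=\BE_\lambda|f(\Phi+\delta_{x_1}+\cdots+\delta_{x_n})|<\infty,
\qquad\rho^n\text{-a.e.},
\]
and \eqref{bessel} holds.
\end{lemma}

\begin{proof}
If uniformly bounded measurable functions $f_l$ tend pointwise to $g$, then
$T_nf_l\to T_ng$ pointwise and
$\BE_\rho f_l(\Phi)^2\to\BE_\rho g(\Phi)^2$. By Fatou's lemma, the set of
bounded measurable functions satisfying \eqref{bessel} is therefore closed
under bounded convergence. By Lemmas~\ref{lsquare} and~\ref{lmon}, all
bounded measurable functions satisfy \eqref{bessel}.

Now let $f$ be general and put $g_l:=\min\{|f|,l\}$, $l\in\N$. Fix $n\ge0$
and assume inductively that $m_k<\infty$ $\rho^k$-a.e.\ for all $k<n$.
Expand $T_ng_l(x_1,\ldots,x_n)$ according to \eqref{D}. By monotone
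convergence, the term indexed by $J$ tends to
$(-1)^{n-|J|}m_{|J|}((x_j)_{j\in J})$ as $l\to\infty$. For proper subsets
$J$ this limit is finite $\rho^n$-a.e. Thus $T_ng_l\to\infty$ almost
everywhere on $\{m_n=\infty\}$. On the other hand,
$\sup_l\int(T_ng_l)^2\,\dd\rho^n<\infty$ by the bounded case of
\eqref{bessel}, since $g_l^2\le f^2$. Fatou's lemma forces
$\rho^n(\{m_n=\infty\})=0$, which completes the induction.

Finally, let $f_l:=\max\{-l,\min\{f,l\}\}$. As all $m_k$ are finite almost
everywhere, dominated convergence gives $T_nf_l\to T_nf$ $\rho^n$-a.e. Each
$f_l$ satisfies \eqref{bessel} and $f_l^2\le f^2$, so Fatou's lemma yields
\eqref{bessel} for $f$.
\end{proof}

The proof of Theorem~\ref{tmain} is now complete. We close with a comment
on \eqref{bessel} and an application.

\begin{remark}\label{rweight}
For $\lambda=\rho$, the isometry of \cite{LaPe11} says that \eqref{bessel}
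becomes an equality when the weights $2^{-n}$ are removed. For
$\lambda\ne\rho$, no such bound holds without weights. Indeed, choose $B$
with $\rho(B)<\infty$ and $\lambda(B)\ne\rho(B)$, and let
$f(\varphi):=\I\{\varphi(B)<\infty\}(1+c)^{\varphi(B)}$, where $c\in\R$.
Then
\[
\sum_{n=0}^\infty\frac1{n!}\int(T_nf)^2\,\dd\rho^n
=e^{2c(\lambda(B)-\rho(B))}\,\BE_\rho f(\Phi)^2,
\]
and the factor on the right is unbounded in $c$. In Fock space language,
\eqref{bessel} corresponds to the boundedness of composition with the
affine map $v\mapsto(h_\lambda-1)+v/\sqrt2$. Such operators are studied in
\cite{CMS03,Le17}.
\end{remark}

Consider the squared \textit{Hellinger distance}
\[
H(\lambda,\nu):=\frac12\int\bigl(\sqrt{h_\lambda}-\sqrt{h_\nu}\bigr)^2\,\dd\rho,
\]
which does not depend on the dominating measure $\rho$. By \cite{Last14},
Theorem~5.1, it is finite if \eqref{main} holds for all bounded measurable
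$f$. The converse is left open in Remark~5.4 of that paper. It follows from
Theorem~\ref{tmain} by a suitable choice of $\rho$. For related results on
Poisson laws dominated by a common Poisson law, see \cite{Leskela24}.

\begin{corollary}\label{chell}
If $\lambda$ and $\nu$ are $\sigma$-finite measures with
$H(\lambda,\nu)<\infty$, then \eqref{main} holds for every bounded
measurable $f$, and the series converges absolutely.
\end{corollary}

\begin{proof}
Take $\rho:=(\lambda+\nu)/2$. Then $h_\lambda+h_\nu=2$, and hence
$(\sqrt{h_\lambda}+\sqrt{h_\nu})^2\le4$, almost everywhere with respect to
$\rho$. It follows that
\[
(1-h_\lambda)^2=(1-h_\nu)^2=\tfrac14(h_\lambda-h_\nu)^2
\le\bigl(\sqrt{h_\lambda}-\sqrt{h_\nu}\bigr)^2,\qquad\rho\text{-a.e.}
\]
So \eqref{hyp} holds and Theorem~\ref{tmain} applies.
\end{proof}

\end{document}
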